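\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Universality of circle arrangements]{Sharp universality for integral circle arrangements}
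\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52C26, 11R11, 30F40. Secondary: 11R29, 22E40.}
\keywords{circle packing, imaginary quadratic field, Kleinian group, class group}

\begin{abstract}
Martin showed that an integral arrangement of circles with Zariski dense symmetry group is similar to a subset of one of his arrangements $\cS_D$. We find how much symmetry this conclusion needs. It holds outside three explicit exceptions, each of which occurs; in particular, one symmetry with nonreal squared trace is enough unless all the circles are lines. The possible values of $D$ are determined by an ideal class and a congruence. We also prove that every integral subset of a bounded Kleinian packing, with or without symmetry, is similar to a subset of some $\cS_D$ once a set of smaller growth exponent is removed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

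An \emph{arrangement} is a set of oriented circles in $\widehat{\bC}$. It is \emph{integral} if some dilation makes all of its curvatures integers. For an imaginary quadratic field $K$ with ring of integers $\cO$ and discriminant $\Delta$, and a positive integer $D$, Martin \cite{martin} defines an integral arrangement $\cS_D$ (Definition \ref{def:SD}). His family extends the Apollonian superpacking \cite{graham} and Stange's Schmidt arrangements \cite{stange}. We say that an arrangement \emph{fits} in $\cS_D$ if a map $z\mapsto\lambda z+t$ carries it into $\cS_D$.

The main theorem of \cite{martin} is that every integral arrangement fixed by a Zariski dense subgroup of $\PSL_2(\bC)$ fits in some $\cS_D$. It rests on the subarithmeticity theorem of Kapovich and Kontorovich \cite{kapovich}, which extends work of Kontorovich and Nakamura \cite{nakamura}. The subarithmeticity theorem also requires a Zariski dense group and an entire orbit of integer curvatures. More recent work, such as \cite{allcock} and \cite{rickards}, describes particular families of integral packings. Here we weaken both hypotheses of Martin's theorem and make its conclusion exact.

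Our first result, proved in Section \ref{sec:4}, replaces Zariski density. Call a subgroup of $\PSL_2(\bC)$ \emph{narrow} if it is conjugate to a subgroup of one of
\begin{equation}\label{eq:narrow}
\{z\mapsto tz^{\pm1}:|t|=1\},\qquad \{z\mapsto tz^{\pm1}:t\in\bR^*\},\qquad\{z\mapsto\pm z+t:t\in\bR\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cA$ be an integral arrangement fixed by a group $\Gamma\leq\PSL_2(\bC)$. Then $\cA$ fits in some $\cS_D$ unless
\begin{enumerate}[\upshape(a)]
\item the orbit $\Gamma\infty$ lies on a line,
\item $\Gamma$ is narrow, or
\item a M\"obius transformation turns $\cA$ into a set of lines in exactly two directions and $\Gamma$ into a group of Euclidean motions.
\end{enumerate}
\end{theorem}

None of the exceptions can be removed. In fact, call an arrangement \emph{spanning} if its circles satisfy no common linear equation in inversive coordinates. Every group as in (a) or (b) that fixes a spanning integral arrangement also yields a counterexample, after conjugation in case (b). This is Proposition \ref{prop:sharp}.

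\begin{corollary}\label{cor:one}
An integral arrangement fits in some $\cS_D$ if it is fixed by a nonelementary group that preserves no line. The same holds if it contains a circle of nonzero curvature and is fixed by a single $M\in\PSL_2(\bC)$ with $(\tr M)^2\notin\bR$.
\end{corollary}

Martin's proof also works with one such $M$, but it needs the surrounding Zariski dense group to place $\tr M$ in an imaginary quadratic field. Our proof does not use the subarithmeticity theorem. It does use the observation from \cite{kapovich} that curvature is an isotropic linear form.

The argument in \cite{martin} produces one value of $D$, which depends on the choice of $M$. Section \ref{sec:3} finds every value. Below, $Q$ is the quadratic form on inversive coordinates.

\begin{theorem}\label{thm:introD}
Let $\cA$ be a spanning arrangement that fits in some member of Martin's family, and let $L$ be the lattice generated by its circles. Then $L$ determines a field $K$, an ideal class $[\fa]$, and a rational number $\nu$ (Notation \ref{not:inv}). The arrangement fits in $\cS_D$ if and only if the underlying field is $K$ and
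\begin{enumerate}[\upshape(i)]
\item $[\fa]$ contains an integral ideal of norm $D\nu$, and
\item some homomorphism $\beta:L\to\cO$ has $DQ(v)-|\beta(v)|^2\in\Delta\bZ$ for all $v\in L$.
\end{enumerate}
\end{theorem}

Section \ref{sec:5} treats integral arrangements that need have no symmetry of their own. Following \cite{kapovich}, a packing is \emph{Kleinian} if its infinitely many discs are the components of the domain of discontinuity of a geometrically finite group $\Gamma$. When the packing is bounded, the number of its circles with curvature at most $T$ has order $T^\delta$, where $\delta$ is the critical exponent of $\Gamma$ \cite{oh}.

\begin{theorem}\label{thm:intropack}
For every bounded Kleinian packing $\cP$ there is $\eta>0$ with the following property. Each integral subset of $\cP$ is the union of a set that fits in some $\cS_D$ and a set with $O(T^{\delta-\eta})$ circles of curvature at most $T$.
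\end{theorem}

No arithmetic assumption is made on $\cP$. The proof applies to orbits of any Zariski dense, geometrically finite group (Theorem \ref{thm:sparse}). It shows that unless integer curvatures are sparse by a power of $T$, a subgroup of finite index has an integral orbit. For random walks by integer matrices, related estimates come from the equidistribution theorem of He and de Saxc\'e \cite{he}. Our groups may have nonintegral or transcendental traces, and we use instead a spectral gap on the set of lattices together with a theorem of Coulon, Dougall, Schapira, and Tapie \cite{coulon}. We do not determine the best $\eta$.

\section{Background}\label{sec:2}

Let $V=\bC\times\bR\times\bR$, viewed as a real vector space. Its elements are written $v=(\zeta,\hat r,r)$, and we regard $\zeta$, $\hat r$, and $r$ as linear functions on $V$. The quadratic form
$$Q(v)=|\zeta|^2-\hat rr$$
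has signature $(3,1)$, and $\langle\cdot,\cdot\rangle$ denotes the bilinear form with $\langle v,v\rangle=Q(v)$. Oriented circles $C$ correspond to vectors $v_C$ with $Q(v_C)=1$. The interior of $C$ is given by $r|z|^2-2\Re(\overline\zeta z)+\hat r<0$, and $r$ is its curvature. So $\cA$ is spanning when the $v_C$ for $C\in\cA$ span $V$.

Points of $\widehat\bC$ correspond to null lines: $z$ to the line through $(z,|z|^2,1)$, and $\infty$ to the line through
$$u=(0,-2,0).$$
A circle contains a point exactly when their vectors are orthogonal. Note that $r(v)=\langle u,v\rangle$.

The group $G=\PSL_2(\bC)$ acts linearly on $V$, preserving $Q$, so that $v_{MC}=Mv_C$. The maps $z\mapsto\lambda z$, $z\mapsto z+t$, and $z\mapsto1/z$ send $(\zeta,\hat r,r)$ to
\begin{equation}\label{eq:action}
\Big(\frac{\lambda\zeta}{|\lambda|},\,|\lambda|\hat r,\,\frac r{|\lambda|}\Big),\qquad\big(\zeta+tr,\ \hat r+2\Re(\overline t\zeta)+|t|^2r,\ r\big),\qquad(\overline\zeta,r,\hat r).
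\end{equation}

Zariski density refers to $G$ as a real algebraic group. It is classical that a subgroup is Zariski dense if and only if it is irreducible on $V$. In that case it spans $\operatorname{End}(V)$, and its only invariant quadratic forms are the multiples of $Q$.

The radical of a degenerate subspace of $V$ is a null line, so a group that preserves such a subspace fixes a point of $\widehat\bC$. A group that preserves a nondegenerate plane preserves a pair of points, because either the plane or its complement contains exactly two null lines. Finally, a proper subspace spanned by null vectors is orthogonal to a unit vector. Hence $\Gamma\infty$ lies on a line if and only if $\Gamma u$ fails to span $V$.

\begin{definition}[Martin \cite{martin}]\label{def:SD}
Given $K$ and a positive integer $D$, let $\Lambda_D$ be the set of $v\in V$ with $i\sqrt D\zeta\in\cO$ and $i\sqrt D\hat r,\,i\sqrt Dr\in\sqrt\Delta\bZ$. Then $\cS_D$ consists of the oriented circles $C$ with $v_C\in\Lambda_D$.
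\end{definition}

Since $DQ$ is integer-valued on $\Lambda_D$, all products $\langle v_C,v_{C'}\rangle$ are rational in an arrangement that fits in $\cS_D$.

\section{The field and the parameter}\label{sec:3}

A \emph{lattice} in $V$ is a discrete subgroup of rank four. We call a lattice $L$ \emph{rational} if $Q(L)\subset\bQ$ and $r(L)$ is cyclic. It \emph{fits} in $\Lambda_D$ if a map $z\mapsto\lambda z+t$ carries it into $\Lambda_D$.

Let $L$ be rational, and set $L_1=L\cap\ker r$. A nonzero multiple of $u$ pairs rationally with $L$, so $L\cap\bR u\neq0$. Thus $\zeta(L_1)$ is a lattice in $\bC$. As $|\zeta|^2=Q$ is rational on $L_1$, the ratio of two basis elements of $\zeta(L_1)$ has rational norm and trace.

\begin{notation}\label{not:inv}
Let $K$ be the imaginary quadratic field generated by this ratio, and let $\fa\subset\bC$ be the $\cO$-module generated by $\zeta(L_1)$. It is a complex multiple of an ideal, whose class we denote $[\fa]$. Let $\nu\in\bQ$ be the covolume of $\fa$ divided by that of $\cO$.
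\end{notation}

By (\ref{eq:action}), none of $K$, $[\fa]$, and $\nu$ changes under $z\mapsto\lambda z+t$.

\begin{lemma}\label{lem:witt}
Let $A=\cO/\sqrt\Delta\cO$, and define $N:A\to\bZ/\Delta\bZ$ by $N(x)=|x|^2$. If $f$ and $g$ are homomorphisms from an abelian group to $A$ with $N\circ f=N\circ g$, then $f=s\circ g$ for an additive automorphism $s$ of $A$ that preserves $N$.
\end{lemma}

\begin{proof}
The map $N$ is well defined because elements of $\sqrt\Delta\cO$ have trace in $\Delta\bZ$. We work separately in each $p$-primary part $A_p$. We claim the level sets of $N$ on $A_p$ are the orbits of an automorphism $s_p$ of order two.

For odd $p$, we have $A_p=\bZ/p\bZ$ and $N(x)=x^2$, so $s_p=-1$ works. For $p=2$, write $\Delta=-4d$. If $d\equiv2\bmod4$, then $A_2$ consists of $x+y\sqrt{-d}$ with $x$ mod $4$ and $y$ mod $2$. The values $0$, $1$, $4$, $d$, $1+d$, and $4+d$ are distinct mod $8$, so again $s_2=-1$ works. If $d\equiv1\bmod4$, the elements $0$, $1$, $\sqrt{-d}$, and $1+\sqrt{-d}$ of $A_2$ have norms $0$, $1$, $1$, and $2$ mod $4$. Here $s_2$ exchanges $1$ and $\sqrt{-d}$.

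The domain is therefore the union of two subgroups, on which the $p$-parts satisfy $f=g$ and $f=s_pg$, respectively. One of them must be the whole domain.
\end{proof}

\begin{theorem}\label{thm:D}
A rational lattice $L$ fits in $\Lambda_D$ if and only if the underlying field is $K$ and conditions \emph{(i)} and \emph{(ii)} of Theorem \ref{thm:introD} hold.
\end{theorem}

\begin{proof}
Let $(\zeta',\hat r',r')$ be the image of $v$ under $z\mapsto\lambda(z+t)$. With $\alpha=i\sqrt D\lambda/|\lambda|$, put
$$\beta(v)=i\sqrt D\zeta'=\alpha(\zeta+tr),\qquad a(v)=\sqrt{D/|\Delta|}\,r',\qquad b(v)=\sqrt{D/|\Delta|}\,\hat r'.$$
The image of $L$ lies in $\Lambda_D$ exactly when $\beta(L)\subseteq\cO$ and $a(L),b(L)\subseteq\bZ$. Also
\begin{equation}\label{eq:DQ}
DQ=|\beta|^2+\Delta ab.
\end{equation}

Suppose the image lies in $\Lambda_D$. Then $\alpha\zeta(L_1)\subseteq\cO$, which identifies the field as $K$. It also shows that $\alpha\fa$ is an integral ideal, and its norm is $D\nu$. Condition (ii) follows from (\ref{eq:DQ}).

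Conversely, assume (i) and (ii). Dilate so that $r(L)=\bZ$, and fix $v_1\in L$ with $r(v_1)=1$. By (i), there is $\alpha\in\bC$ with $|\alpha|^2=D$ and $\alpha\fa\subseteq\cO$. Let $\beta_0$ be the homomorphism from (ii). On $L_1$ we have $|\alpha\zeta|^2=DQ\equiv|\beta_0|^2\bmod\Delta$, so Lemma \ref{lem:witt} gives $s$ with $\alpha\zeta\equiv s\beta_0\bmod\sqrt\Delta$ there. Define $\beta$ on $L=L_1\oplus\bZ v_1$ to be $\alpha\zeta$ on $L_1$ and any lift of $s\beta_0(v_1)$ at $v_1$. Then $\beta(L)\subseteq\cO$ and $DQ\equiv|\beta|^2\bmod\Delta$.

Since $\beta-\alpha\zeta$ vanishes on $L_1$, we have $\beta=\alpha(\zeta+tr)$ for some $t\in\bC$. Choose $\lambda$ with $i\sqrt D\lambda/|\lambda|=\alpha$ and $|\lambda|=\sqrt{D/|\Delta|}$. This makes $a=r$. By (\ref{eq:DQ}), $b(v)\in\bZ$ whenever $v\in L$ has $r(v)=1$, and such vectors generate $L$.
\end{proof}

This proves Theorem \ref{thm:introD}, because the lattice in that theorem is rational, and $\cA$ fits in $\cS_D$ exactly when $L$ fits in $\Lambda_D$.

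\begin{corollary}\label{cor:least}
Let $L$ be rational. Let $D_1$ be the least positive integer such that $D_1Q$ is integer-valued on $L$ and $D_1\nu$ is the norm of an integral ideal. Every $D$ for which $L$ fits in $\Lambda_D$ is a multiple of $D_1$, and some such $D$ is at most $|\Delta|^{3/2}D_1/\sqrt3$.
\end{corollary}

\begin{proof}
The two requirements on $D_1$ can be met, and they are separate conditions on its valuation at each prime. So $D_1$ divides every integer that meets them. Now let $\fb$ be an integral ideal of norm $D_1\nu$. By reduction theory, $[\fa][\fb]^{-1}$ contains an integral ideal $\fc$ of norm $m\leq\sqrt{|\Delta|/3}$. For $D=|\Delta|D_1m$, condition (i) holds with the ideal $\sqrt\Delta\fb\fc$, and (ii) holds with $\beta=0$.
\end{proof}

As an example, the lattice of the Apollonian strip packing has basis $(-i,0,0)$, $(i,2,0)$, $(i,0,2)$, $(2+i,2,2)$. Thus $\zeta(L_1)=2\bZ+i\bZ$, giving $K=\bQ(i)$ and $\nu=1$. In this basis $Q\equiv(x_1+x_2+x_3+x_4)^2\bmod4$, so (i) implies (ii). The packing therefore fits in $\cS_D$ precisely when $D$ is a sum of two squares.

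\section{Universality}\label{sec:4}

\subsection{Invariant forms}
The next lemma takes the place of Zariski density.

\begin{lemma}\label{lem:forms}
Suppose $\Gamma\leq G$ is not narrow and $w$ is a null vector whose orbit spans $V$. Then every $\Gamma$-invariant quadratic form that vanishes at $w$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
Let $F$ be a counterexample. We may conjugate $\Gamma$, moving $w$ and $F$ along with it, and we may add multiples of $Q$ to $F$. We can never make $F$ semidefinite in this way, for then its zero set would be a proper invariant subspace containing $w$.

Suppose first that $\Gamma$ preserves a pair of points, say $\{0,\infty\}$. If some element exchanges them, we may assume it is $z\mapsto1/z$. Since $\Gamma$ is not narrow, the group of $\lambda$ for which $z\mapsto\lambda z$ belongs to $\Gamma$ lies neither in the unit circle nor in $\bR^*$. So it contains some $\lambda$ that belongs to neither. By (\ref{eq:action}), the forms invariant under this element are spanned by $Q$ and $|\zeta|^2$. Thus $F$ can be made semidefinite.

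Suppose next that $\Gamma$ fixes a point, say $\infty$, and preserves no pair. A group of maps $z\mapsto\lambda z+t$ with no common fixed point in $\bC$ contains a nontrivial translation, and we may take it to be $z\mapsto z+1$. This element has Jordan blocks of sizes $3,1$ on $V$, hence of sizes $5,3,1,1$ on quadratic forms. Its invariant forms are therefore spanned by $Q$, $y^2$, $yr$, and $r^2$, where $y=\Im\zeta$. So we may assume $F$ is a binary form in $y$ and $r$. It is not semidefinite, so it is nondegenerate as a binary form, and $\Gamma$ preserves the span of $y$ and $r$. By (\ref{eq:action}), every $z\mapsto\lambda z+t$ in $\Gamma$ then has $\lambda\in\bR$ and acts by
$$(y,r)\mapsto\big(\pm y+\Im(t)r/|\lambda|,\ r/|\lambda|\big).$$
An isometry of a nondegenerate binary form has determinant $\pm1$, and it is trivial if it is unipotent. Thus $\lambda=\pm1$, and all translations in $\Gamma$ are real. The centers of the half-turns in $\Gamma$ then lie on one horizontal line, so $\Gamma$ is narrow.

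Finally, suppose $\Gamma$ preserves no point and no pair. The existence of $F$ shows that $V$ is reducible. There is no invariant plane and no degenerate invariant subspace, so $V=\bR v_0\perp V'$ with both summands invariant and $V'$ irreducible. As $V'$ has odd dimension, only scalars commute with $\Gamma$ on it. The invariant forms are therefore spanned by $Q$ and $\langle v_0,\cdot\rangle^2$, and again $F$ can be made semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\cA$ is nonempty and that (a), (b), and (c) all fail. Dilate so that curvatures lie in $\bZ$. Let $L$ be the group generated by the $v_C$ for $C\in\cA$, and let $W$ be its real span. The linear forms $\langle\gamma u,\cdot\rangle$ for $\gamma\in\Gamma$ are integer-valued on $L$, and they span the dual of $V$. So $L$ is discrete. We claim that $Q$ is rational on $L$. Since $Q(v_C)=1$, it suffices to show that some nonzero multiple of $Q$ is.

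If $W=V$, then $L^*=\{w:\langle w,L\rangle\subseteq\bZ\}$ is a $\Gamma$-invariant lattice that contains $u$. In a basis of $L^*$, the invariant forms that vanish at $u$ are the solutions of a rational linear system. By Lemma \ref{lem:forms}, the solution space is $\bR Q$. So the Gram matrix of $L^*$ is proportional to a rational matrix. The same is true of its inverse, which is a Gram matrix of $L$.

If $W$ is proper and nondegenerate, then $V=W\perp W^\perp$. By Lemma \ref{lem:forms}, the space of invariant forms on $V$ has dimension at most two. Each summand contributes at least one dimension, so the space of invariant forms on $W$ is a line. It is defined over $\bQ$ in a basis of $L$, and it contains $Q|_W$.

Now let $W$ be degenerate, with radical $\bR p$. If $\dim W=2$, all products $\langle v_C,v_{C'}\rangle$ equal $\pm1$. Otherwise $W=p^\perp$. Use a coordinate in which $p$ is the point at infinity. Then $\cA$ consists of lines in at least two directions, and $\Gamma$ consists of maps $z\mapsto\lambda z+t$. Such a map has determinant $|\lambda|$ on $W$ and preserves $L$, so $|\lambda|=1$. Since (c) fails, there are at least three directions. Since $\Gamma$ is not narrow, it contains a nontrivial translation $\tau$, and $0\neq(\tau-1)L\subseteq L\cap\bR p$. The image of $L$ in $W/\bR p$ is thus a lattice of rank two. The binary form $Q$ takes the value $1$ at three pairwise independent vectors of this lattice, so it is rational. The claim is proved.

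By Corollary \ref{cor:least}, it remains to place $L$ in a rational lattice. This is already done if $W=V$. Otherwise $u\notin W$, because $\Gamma u$ spans $V$. So $L+\bZ u$ is discrete and has a rational Gram matrix. If its span is degenerate, write the span as $\bR q\perp W'$, with $q$ and $W'$ rational with respect to $L+\bZ u$ and $W'$ nondegenerate. Then adjoin a null vector $q'\perp W'$ with $\langle q,q'\rangle=1$. In either case the span is now nondegenerate, and we adjoin an orthogonal basis of its complement consisting of vectors with $Q=\pm1$. The resulting lattice has a rational Gram matrix and contains $u$, so it is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
A nonelementary group satisfies neither (b) nor (c). Its orbit of $\infty$ is infinite, so a line containing that orbit would be invariant.

If $(\tr M)^2\notin\bR$, then $M$ is conjugate to $z\mapsto\lambda z$ with $\lambda\notin\bR$ and $|\lambda|\neq1$. This excludes (b) and (c). If $M$ fixed $\infty$, its powers would make a nonzero curvature arbitrarily small, contradicting integrality. So the conjugation carries $u$ to a multiple of $(z,|z|^2,1)$ with $z\neq0$. This vector has a nonzero component for each of the four distinct eigenvalues in (\ref{eq:action}). Its orbit therefore spans $V$, which excludes (a).
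\end{proof}

\subsection{The exceptions}
For (c), take $\theta$ with $\cos\theta\notin\bQ$, and consider the lines $\Re z=n$ and $\Re(e^{-i\theta}z)=n$ for $n\in\bZ$. They are fixed by a translation group of rank two. Their images under $z\mapsto1/z$ have curvatures $2n$, and neither (a) nor (b) holds. But $\cos\theta$ is one of the products $\langle v_C,v_{C'}\rangle$, so this arrangement fits in no $\cS_D$.

\begin{proposition}\label{prop:sharp}
Suppose $\Gamma$ fixes a spanning integral arrangement. If \emph{(a)} holds, then $\Gamma$ fixes an integral arrangement that fits in no $\cS_D$. If \emph{(b)} holds and \emph{(a)} fails, the same is true of a conjugate of $\Gamma$ for which \emph{(a)} still fails.
\end{proposition}

\begin{proof}
Assume the given curvatures lie in $\bZ$, and let $L$ be the group generated by the given circles. In each case we produce an integral arrangement with an irrational product.

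If $\Gamma$ fixes $\infty$, integrality forces it to consist of Euclidean motions. Then take the orbits of two unit circles whose product is irrational.

If (a) holds and $\Gamma$ moves $\infty$, the span $U$ of $\Gamma u$ is nondegenerate, and there is a unit vector $e\perp U$. The orthogonal projection of $L$ spans $U$, so it contains some $w$ with $Q(w)\neq0$. For small $s>0$, put
$$v_\pm=\pm sw+\sqrt{1-s^2Q(w)}\,e.$$
These are unit vectors with $r(\Gamma v_\pm)\subset s\bZ$. Their product $1-2s^2Q(w)$ is irrational for all but countably many $s$.

Now suppose (b) holds and (a) fails. As before, $L^*$ is an invariant lattice that contains $u$. Besides $Q$, the three groups in (\ref{eq:narrow}) preserve the respective pairs of forms
$$|\zeta|^2,\ \hat r^2+r^2;\qquad(\Re\zeta)^2,\ (\Im\zeta)^2;\qquad(\Im\zeta)^2,\ r^2.$$
So $\Gamma$ preserves some $F\notin\bR Q$ with $F(u)=0$. Choose a small $s$ such that no nonzero multiple of $Q+sF$ is rational on $L^*$. Write $F(v)=\langle Sv,v\rangle$ with $S$ self-adjoint, and define $J=(1+sS)^{1/2}$ by its power series. Then $J$ commutes with $\Gamma$, and $Q\circ J=Q+sF$. Thus $JL^*$ is an invariant lattice containing the null vector $Ju$, whose orbit spans $V$. No nonzero multiple of $Q$ is rational on this lattice, and so none is rational on its dual.

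The vectors with spanning orbit form a nonempty Zariski open set. So there is such a vector $w\in(JL^*)^*$ with $Q(w)>0$. Its orbit generates a subgroup of finite index in $(JL^*)^*$. Hence the circles $\Gamma w/\sqrt{Q(w)}$ do not all have rational products. They become integral when the point $Ju$ is moved to $\infty$.
\end{proof}

\section{Integral subsets of Kleinian packings}\label{sec:5}

In this section $\Gamma\leq G$ is Zariski dense and geometrically finite, with critical exponent $\delta$. Fix a point $o\in\mathbb H^3$ in the convex hull of its limit set. Write $|\gamma|=d(o,\gamma o)$ and $B_R=\{\gamma\in\Gamma:|\gamma|\leq R\}$. Then $\#B_R\asymp e^{\delta R}$ \cite{roblin}, and $\gamma$ has operator norm $O(e^{|\gamma|})$ on $V$. Let $\bP_R$ be the uniform probability measure on $B_R$.

\subsection{A spectral gap}
We need two known results. The first is proved in \cite[Section 5]{coulon} for positive unitary representations of strongly positively recurrent groups, a class that includes geometrically finite groups. We state it for the representation $\ell^2(\Omega)$, which has no almost invariant vectors when $\Omega$ has no invariant mean.

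\begin{theorem}\label{thm:cdst}
\emph{(Coulon--Dougall--Schapira--Tapie \cite{coulon})} If $\Gamma$ acts on a set $\Omega$ with no invariant mean, then for some $0<s<\delta$ the series $\sum_\gamma e^{-s|\gamma|}\gamma$ defines a bounded operator on $\ell^2(\Omega)$. In particular, $\#\{\gamma\in B_R:\gamma x=y\}\ll e^{sR}$ uniformly in $x,y\in\Omega$.
\end{theorem}

\begin{theorem}\label{thm:furst}
\emph{(Furstenberg \cite{furstenberg}; see \cite[Section 3.2]{zimmer})} Consider a probability measure on the projective space of a finite-dimensional real representation of $G$. If it is invariant under a Zariski dense subgroup, then it is supported on points fixed by $G$.
\end{theorem}

Through exterior powers, Theorem \ref{thm:furst} also applies to Grassmannians.

\begin{proposition}\label{prop:gap}
Let $\Omega$ consist of the proper nonzero subspaces of $V$ and the lattices in $V$ whose $\Gamma$-orbit is infinite. There is $\eta_0>0$ such that $\bP_R(\gamma x=y)\ll e^{-\eta_0R}$ uniformly in $x,y\in\Omega$.
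\end{proposition}

\begin{proof}
By Theorem \ref{thm:cdst}, we must show that $\Omega$ has no invariant mean. Suppose it has one. A mean on a compact metric space determines a Borel probability measure. So Theorem \ref{thm:furst} shows that no Zariski dense group has an invariant mean on the set of proper nonzero subspaces of $V$. Our mean is therefore carried by the lattices in $\Omega$.

We first show that every $M\in\Gamma$ has trace an algebraic integer. If not, let $\lambda$ be an eigenvalue of the $2\times2$ matrix $M$ that is not an algebraic integer. There is a nonarchimedean absolute value on $\bC$ with $|\lambda|_*>1$. By Zariski density, some $h\in\Gamma$ has four nonzero entries in an eigenbasis of $M$. We use ping-pong as in \cite{tits}. For nonzero integers $m_j$ and $n_j$, expand the trace of $\prod_jM^{km_j}hM^{kn_j}h^{-1}$ in this basis. If $k$ is large in terms of $M$ and $h$, the term that uses the larger eigenvalue from every power of $M$ is strictly larger than each other term, and larger than $1$. So $M^k$ and $hM^kh^{-1}$ generate a free group in which no nontrivial element has trace an algebraic integer. On the other hand, an element with eigenvalues $\mu^{\pm1}$ acts on $V$ with eigenvalues $(\mu\overline\mu)^{\pm1}$ and $(\mu/\overline\mu)^{\pm1}$. If it preserves a lattice, these are algebraic integers, and so are $\mu^{\pm1}$. Thus a nonabelian free group acts freely on the set of lattices. This is incompatible with an invariant mean.

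Next we find a subgroup of finite index whose traces on $V$ are rational. Identify $V$ with $\bR^4$, and let $\sigma$ be any field automorphism of $\bC$. For a lattice $L=g\bZ^4$, the matrix $A_L=\sigma(g)g^{-1}$ does not depend on the choice of $g$, and
$$A_{\gamma L}=\sigma(\gamma)A_L\gamma^{-1}.$$
So our mean gives a probability measure $m$ on the complex projective space of $4\times4$ matrices that is invariant under $A\mapsto\sigma(\gamma)A\gamma^{-1}$. The distribution of $\ker A$ is $\Gamma$-invariant. By Theorem \ref{thm:furst}, $\ker A$ is almost surely a $G$-invariant complex subspace of $\bC^4$, so $A$ is almost surely invertible. If $A$ and $A'$ are chosen independently, the distribution of the line $\bC A^{-1}A'$ is invariant under conjugation by $\Gamma$. So this line is almost surely $G$-invariant. Since $G$ is perfect, $A^{-1}A'$ then commutes with $G$ and is scalar. We conclude that $m$ is a point mass, which means that
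$$\sigma(\gamma)=\chi(\gamma)A\gamma A^{-1}$$
for a fixed $A$ and a character $\chi$ of $\Gamma$. Determinants give $\chi^4=1$. Let $\Gamma_1$ be the intersection of the kernels of all characters with $\chi^4=1$. It has finite index because $\Gamma$ is finitely generated. Traces of its elements on $V$ are fixed by every $\sigma$, so they are rational. By the previous paragraph they lie in $\bZ$.

Since $\Gamma_1$ spans $\operatorname{End}(V)$ and the trace form is nondegenerate, the additive group $\bZ[\Gamma_1]\subset\operatorname{End}(V)$ is discrete of rank $16$. Some lattice $L\in\Omega$ has a stabilizer in $\Gamma_1$ that is irreducible on $V$. Indeed, otherwise we could map the lattices of $\Omega$ to proper nonzero subspaces $\Gamma_1$-equivariantly, one orbit at a time, and push the mean forward. This stabilizer spans $\operatorname{End}(V)$, so it generates an additive subgroup of some finite index $q$ in $\bZ[\Gamma_1]$. Then every $\gamma L$ with $\gamma\in\Gamma_1$ is a sublattice of index $q^4$ in $q^{-1}L$. Thus $L$ has finite orbit, a contradiction.
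\end{proof}

\subsection{Counting integer curvatures}
The following standard decomposition lets us treat an element of $B_R$ as a product of independent factors.

\begin{lemma}\label{lem:split}
There is $c>0$ such that for each $0<\theta\leq1/4$ there is $\eta>0$ with
$$\bP_R(X)\ll e^{-\eta R}+\sum_a\bP(\gamma_1\gamma_2\in X)$$
for all $X\subseteq\Gamma$. The sum is over integers $a\in[\theta R,2\theta R+c]$, and $\gamma_1\in B_a$ and $\gamma_2\in B_{R+c-a}$ are independent and uniform. The same holds with $\gamma_2\gamma_1$ in place of $\gamma_1\gamma_2$.
\end{lemma}

\begin{proof}
By geometric finiteness \cite{bowditch}, there is an invariant family of disjoint horoballs, avoiding $o$ and falling into finitely many orbits, such that the rest of the convex hull lies within some distance $c_0$ of $\Gamma o$. The stabilizer of each horoball acts cocompactly on the part of its boundary inside the hull. Put $c=2c_0+1$.

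Let $\gamma\in B_R$. We may ignore those with $|\gamma|\leq R/2$. Consider the part of the segment $[o,\gamma o]$ between distances $\theta R$ and $2\theta R$ from $o$. If it passes within $c_0$ of some $\gamma_1o$, then $\gamma=\gamma_1\gamma_2$ with factors in the stated balls for some $a$. Since $\#B_a\cdot\#B_{R+c-a}\ll\#B_R$, the sum accounts for these elements.

Otherwise this part lies in one horoball. The entry and exit points give $\gamma=\gamma'\pi\gamma''$, where $\pi$ belongs to one of finitely many parabolic subgroups, $|\pi|\geq\theta R-O(1)$, and $|\gamma'|+|\pi|+|\gamma''|\leq R+O(1)$. A parabolic subgroup of rank $k$ has $O(e^{kt/2})$ elements in $B_t$, and $k/2<\delta$ \cite{beardon}. So the proportion of such $\gamma$ is $O(R^2e^{-(\delta-k/2)\theta R})$, where $k$ is the largest rank. The last claim follows by taking inverses.
\end{proof}

\begin{lemma}\label{lem:indep}
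There is $\eta_1>0$ such that for every nonzero $w\in V$ and four independent uniform elements $\gamma^{(j)}\in B_R$, the vectors $\gamma^{(j)}w$ are linearly dependent with probability $O(e^{-\eta_1R})$.
\end{lemma}

\begin{proof}
It suffices to show that $\bP_R(\gamma E\subseteq H)$ decays exponentially, uniformly in nonzero subspaces $E$ and hyperplanes $H$. We use downward induction on $\dim E$. There is nothing to prove when $E=V$. Otherwise apply Lemma \ref{lem:split} with $\theta=1/4$, and let $\gamma_2'$ be an independent copy of $\gamma_2$. By Cauchy--Schwarz,
\begin{align*}
\bP(\gamma_1\gamma_2E\subseteq H)^2&\leq\bP\big(\gamma_1(\gamma_2E+\gamma_2'E)\subseteq H\big)\\
&\leq\bP(\gamma_2E=\gamma_2'E)+\sup_{\dim E'>\dim E}\bP(\gamma_1E'\subseteq H).
\end{align*}
Both balls have radius at least $R/4$. So the first term decays exponentially by Proposition \ref{prop:gap}, and the second does by induction.
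\end{proof}

\begin{definition}
A circle $C$ is \emph{stably integral} if there is a subgroup $\Gamma'\leq\Gamma$ of finite index such that every circle in $\Gamma'C$ has curvature in $\bZ$.
\end{definition}

\begin{theorem}\label{thm:sparse}
There is $\eta>0$, depending only on the conjugacy class of $\Gamma$, such that for every oriented circle $C$,
$$\#\{\gamma\in B_R:\gamma C\text{ has curvature in $\bZ$ but is not stably integral}\}\ll e^{(\delta-\eta)R}.$$
Moreover, the stably integral circles in any finite union of $\Gamma$-orbits form an arrangement that fits in some $\cS_D$.
\end{theorem}

\begin{proof}
Let $X$ be the set of all $\gamma\in\Gamma$ for which $\gamma C$ has integer curvature but is not stably integral. Put $\theta=\min(1/8,\eta_0/400)$, and let $R$ be large. Apply Lemma \ref{lem:split} once on each side. Up to an exponentially small error, this bounds $\bP_R(X)$ by $O(R^2)$ terms of the form
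$$p=\bP(\gamma_1\gamma_2\gamma_3\in X).$$
Here the factors are independent and uniform in balls. The radii for $\gamma_1$ and $\gamma_3$ lie in $[\theta R/2,3\theta R]$, and the radius for $\gamma_2$ is at least $R/2$.

Take four independent copies of $\gamma_1$ and four of $\gamma_3$. Two applications of H\"older's inequality give
\begin{equation}\label{eq:holder}
p^{16}\leq\bP\big(\gamma_1^{(i)}\gamma_2\gamma_3^{(j)}\in X\text{ for all }1\leq i,j\leq4\big).
\end{equation}
Apply Lemma \ref{lem:indep} to $u$ and to $v_C$, noting that balls are closed under inversion. Outside an event of probability $O(e^{-\eta_1\theta R/2})$, the four linear forms $r\circ\gamma_1^{(i)}$ are linearly independent, and so are the four vectors $\gamma_3^{(j)}v_C$. Fix eight elements for which this is so, and define lattices
$$L=\{w\in V:r(\gamma_1^{(i)}w)\in\bZ\text{ for all }i\},\qquad L'=\sum_j\bZ\gamma_3^{(j)}v_C.$$
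The event in (\ref{eq:holder}) implies $\gamma_2L'\subseteq L$.

That event also forces $L'$ to have infinite orbit. Otherwise the lattice $\gamma_1^{(1)}\gamma_2L'$ would have a stabilizer of finite index. As $r$ is integer-valued on this lattice, the circle $\gamma_1^{(1)}\gamma_2\gamma_3^{(1)}C$ would be stably integral, contrary to the definition of $X$.

The index $n=[L:\gamma_2L']$ is the ratio of the covolumes of $L'$ and $L$. It does not depend on $\gamma_2$, and the bound on operator norms gives $n\ll e^{24\theta R}$. By Hermite normal form, $L$ has $O(n^4)$ sublattices of index $n$. Applying Proposition \ref{prop:gap} to each of them, we get
$$p^{16}\ll e^{-\eta_1\theta R/2}+e^{96\theta R-\eta_0R/2}.$$
Both exponents are negative, which proves the first claim.

For the second, let $\cA$ be a finite union of orbits containing a stably integral circle $C$, with corresponding subgroup $\Gamma'$. As $\Gamma'$ is Zariski dense, the proof of Theorem \ref{thm:main} shows that $\Gamma'v_C$ generates a rational lattice $L_0$. Let $C'\in\cA$ be another stably integral circle, with subgroup $\Gamma''$. The forms $r\circ\gamma$ for $\gamma\in\Gamma'\cap\Gamma''$ span the dual of $V$, and they take integer values on $L_0$ and on $v_{C'}$. Thus $v_{C'}\in\bQ L_0$. The circles of $\cA$ with vectors in $\bQ L_0$ form finitely many $\Gamma'$-orbits, so these vectors lie in $q^{-1}L_0$ for a single integer $q$. Now apply Corollary \ref{cor:least}.
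\end{proof}

An exceptional set of exponential size cannot be avoided. Take $\Gamma=\PSL_2(\bZ[i])$, and let $C$ be the line $\Im z=h$, where $h^2\notin\bQ$. For $\gamma\in\PSL_2(\bZ)$ we have $\gamma v_C=(i,0,0)-h\gamma u$. These circles have curvatures in $h\bZ$. Any two distinct ones have product $1+nh^2$ for a nonzero integer $n$, so no two fit in $\cS_D$ together.

\subsection{From orbits to packings}
It remains to compare $|\gamma|$ with curvature.

\begin{proof}[Proof of Theorem \ref{thm:intropack}]
After a dilation, the given subset has curvatures in $\bZ$. Passing to index two if necessary, we may assume $\Gamma\leq G$. This group is Zariski dense because its limit set is not contained in a circle. By Ahlfors' finiteness theorem \cite{ahlfors}, $\cP$ is a finite union of orbits $\Gamma C_j$, and the stabilizer of $C_j$ acts with finite covolume on the hyperbolic plane $\Pi_j$ bounded by $C_j$. By Theorem \ref{thm:sparse}, it is enough to write each $C\in\cP$ of curvature at most $T$ as $\gamma C_j$ with $|\gamma|\leq\log T+O(1)$.

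We claim that the orthogonal projection of $\Gamma o$ to $\Pi_j$ is bounded modulo the stabilizer of $C_j$. Only the finitely many cusps of the quotient need to be checked. Move one to $\infty$, so that $C_j$ becomes $\widehat\bR$. One side of $\widehat\bR$ misses the limit set, so $\infty$ is a cusp of $\Gamma$ of rank one. By geometric finiteness, the limit set lies in a horizontal strip. Points $(x+iy,t)\in\Gamma o$ lie in the convex hull and avoid a horoball at $\infty$, so $y$ and $t$ are bounded. Their projections $(x,\sqrt{y^2+t^2})$ therefore have bounded height, which proves the claim.

Since $\cP$ is bounded, the plane over $C$ passes within $\log T+O(1)$ of $o$. By the claim, we can choose $\gamma$ with $\gamma C_j=C$ so that $\gamma o$ is within $O(1)$ of the point of this plane nearest to $o$. Then $|\gamma|\leq\log T+O(1)$.
\end{proof}

\end{document}
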